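\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Var{{\rm Var}}
\def\ep{\varepsilon}
\def\cE{{\mathcal E}}

\begin{document}

\title[Loss of Fisher information]{THE CENTRAL LIMIT THEOREM AND\\
FISHER'S PROBLEM ON THE LOSS OF INFORMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a general smooth one-parameter model, every statistic obeying the central
limit theorem in Fisher information is shown to lose, asymptotically and on
average, at least the amount of information given by the statistical curvature.
The maximum likelihood estimator attains this bound and is essentially the only
one to do so. This settles a claim made by Fisher in 1925. The claim is false if
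asymptotic normality is understood in the entropic sense.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $Y$ be a random variable with an absolutely continuous density $p$. Its
Fisher information and its standardized Fisher distance to the normal laws are
$$
I(Y)=\int_{-\infty}^{+\infty}\frac{p'(y)^2}{p(y)}\,dy,\qquad
J(Y)=\Var(Y)\,I(Y)-1 .
$$
Both are infinite if there is no such density, and so is $J$ if the variance is
infinite. The functional $J$ is non-negative and affine invariant, and it
vanishes only on normal laws.

For the mean $\bar X_n$ of i.i.d.\ variables with finite variance, Johnson and
Barron [J-B] proved that $J(\bar X_n)\to0$, once it is finite for some $n$.
Bobkov, Chistyakov and G\"otze [B-C-G] expanded this distance in powers of $1/n$.
For standardized summands with four moments, their theorem gives
\begin{equation}\label{bcg}
I(\bar X_n)=n+\tfrac12\,(\E X_1^3)^2+o(1).
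\end{equation}

Formula \eqref{bcg} tells, up to $o(1)$, how much information about a location
parameter is kept by the sample mean. Fisher [F] introduced his functional to
study this question for general estimators in general models, and to find the
estimator that keeps the most. We treat the problem in that generality.
Convergence in the distance $J$ turns out to be the property on which the answer
depends.

Let $X_1,\dots,X_n$ be i.i.d.\ with values in a standard Borel space, having a
positive density $f_\theta$ with respect to a $\sigma$-finite measure. Here
$\theta$ ranges over an open interval $\Theta$. Write $l_\theta=\log f_\theta$,
$\ell_n(\theta)=\sum_{j\le n}l_\theta(X_j)$, and use dots for derivatives in
$\theta$. The following condition is assumed throughout.

\vskip2mm
(R) \ {\it The function $\theta\mapsto l_\theta(x)$ is of class $C^4$, and
$i(\theta)=\E_\theta\,\dot l_\theta^{\,2}>0$. On every compact $K\subset\Theta$,
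its derivatives of orders $1$ to $4$ are bounded in modulus by a function $M(x)$
with $\sup_{\theta\in K}\E_\theta M^m<\infty$ for all $m$.}
\vskip2mm

A statistic $T$ is any real measurable function of the sample and of an
independent auxiliary variable whose law does not depend on $\theta$. The sample
contains the information $n\,i(\theta)$, and $T$ contains
$\E_\theta\big(\E_\theta[\dot\ell_n(\theta)|T]\big)^2$. The difference is the
{\it loss of information}
\begin{equation}\label{loss}
\Delta_\theta(T)=\inf_g\,\E_\theta\big(\dot\ell_n(\theta)-g(T)\big)^2 .
\end{equation}
In the terminology of Efron [E], the statistical curvature $\gamma$ of the model
is given by
$$
\gamma(\theta)^2=i(\theta)^{-2}\,\min_{c\in\R}\,
\Var_\theta\big(\ddot l_\theta-c\,\dot l_\theta\big).
$$
On the basis of a formal computation for multinomial models, Fisher made two
claims. The loss of the maximum likelihood estimator tends to $i\gamma^2$, and no
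other estimator loses less.

Taken literally, both claims are false. A real number can encode the whole
sample, even continuously [De], and Efron [E] gave a trinomial model in which the
likelihood estimator is sufficient. Rao [R] replaced \eqref{loss} by the error of
approximating $\dot\ell_n$ by a quadratic function of $T$. Efron evaluated the
true loss for smooth functions of the sample mean in curved exponential families,
under assumptions on the density. This line was developed in [A], [Sk], [Ho]; see
[K-V] for an account. A parallel theory compares risks rather than information
([G-S], [P-W], [B-G-Z]). To our knowledge, the limit of \eqref{loss} has not been
established for general models, and no lower bound for \eqref{loss} has been
available for estimators without a prescribed smooth form or stochastic expansion.

We impose no condition on the form of the statistic. Let $J_\theta(T)$ be the
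value of $J(T)$ under $\P_\theta$. We say that $T_n$ {\it obeys the central limit
theorem in Fisher information on} $K$, if
\begin{equation}\label{clt}
\sup_{\theta\in K}J_\theta(T_n)\to0\qquad(n\to\infty).
\end{equation}

By a {\it likelihood estimator} we mean a function $\hat\theta_n$ of the sample
such that, for all $\delta>0$ and $m$, uniformly on compact sets,
$$
\P_\theta\big\{\dot\ell_n(\hat\theta_n)\ne0\ \ {\rm or}\ \
|\hat\theta_n-\theta|>\delta\big\}=O(n^{-m}),\qquad
\E_\theta(\hat\theta_n-\theta)^4=O(1).
$$
That is, $\hat\theta_n$ is a consistent root of the likelihood equation. The
quantity
$$
\cE_\theta(T)=\inf_g\,\E_\theta\min\Big\{1,\
n^2\,i(\theta)^2\big(\hat\theta_n-g(T)\big)^2\Big\}
$$
measures the failure of $T$ to determine $\hat\theta_n$ to within $o(1/n)$. Our
main result is Fisher's second claim, together with the case of equality.

\begin{theorem}\label{main}
If the statistics $T_n$ satisfy \eqref{clt} on a compact interval
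$K\subset\Theta$, then
\begin{equation}\label{lower}
\liminf_{n\to\infty}\int_K\Delta_\theta(T_n)\,d\theta\ \ge\
\int_K i(\theta)\,\gamma(\theta)^2\,d\theta .
\end{equation}
Given a likelihood estimator, the same holds with
$\Delta_\theta(T_n)-\cE_\theta(T_n)$ in place of $\Delta_\theta(T_n)$.
\end{theorem}

Thus the integrated loss can converge to the right-hand side of \eqref{lower}
only if $\int_K\cE_\theta(T_n)\,d\theta\to0$. A version for intervals of length
of order $n^{-1/2}$ is given in Proposition \ref{local}. Some averaging over
$\theta$ cannot be avoided, since the statistic $\dot\ell_n(\theta_0)$ loses
nothing at the point $\theta_0$.

In view of Efron's example, the first claim needs a smoothness assumption on the
observations. We use the following one.

\vskip2mm
(S) \ {\it The sample space is an open subset of a Euclidean space with Lebesgue
measure, $(\theta,x)\mapsto\dot l_\theta(x)$ is of class $C^1$, and
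$\nabla_x\dot l_\theta(x)\ne0$ a.e.\ for every $\theta$.}
\vskip2mm

\begin{theorem}\label{mle}
Let $\hat\theta_n$ be a likelihood estimator, and put
$\tilde\theta_n=\hat\theta_n+n^{-2}\xi$ with an independent $\xi\sim N(0,1)$.

$a)$ Uniformly on compact sets,
$\Delta_\theta(\hat\theta_n)\le\Delta_\theta(\tilde\theta_n)\le
i(\theta)\gamma(\theta)^2+O(n^{-1/2})$.

$b)$ Under {\rm (S)}, $\Delta_\theta(\hat\theta_n)\to i(\theta)\gamma(\theta)^2$
for every $\theta$.

$c)$ Under {\rm (S)}, $\tilde\theta_n$ satisfies \eqref{clt} on every compact set.
\end{theorem}

By $a)$ and $c)$, the bound \eqref{lower} is attained within the class of
statistics to which it applies. Part $c)$ is a nonlinear counterpart of the
Johnson--Barron theorem; see [Du] for other results of this kind.

In location families the hypothesis \eqref{clt} holds automatically for efficient
estimators that are equivariant, that is, satisfy
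$T(x_1+a,\dots,x_n+a)=T(x_1,\dots,x_n)+a$. This gives a companion to \eqref{bcg}
which involves only the functional $I$.

\begin{corollary}\label{loc}
Let the location family generated by $X_1$ satisfy {\rm (R)}. If $T_n$ is
equivariant and $n\,\Var(T_n)\to1/I(X_1)$, then
$$
I(T_n)\ \le\ (n-\gamma^2)\,I(X_1)+o(1).
$$
Equality holds for equivariant likelihood estimators.
\end{corollary}

For the Cauchy law, for example, the right-hand side is $\frac n2-\frac54+o(1)$.

Finally, $o(1)$ cannot be replaced by $O(1)$ in \eqref{clt}, and the Fisher
distance cannot be replaced by relative entropy.

\begin{theorem}\label{sharp}
There is a model satisfying {\rm (R)}, with $i\gamma^2=\frac12$ for all
$\theta\in\R$, in which for every $\eta>0$ one can find estimators $T_n$ with the
following properties, uniformly in $\theta$:

$a)$ $|T_n-\hat\theta_n|\le1/n$ and $J_\theta(T_n)=O(1)$;

$b)$ $\sqrt{ni}\,(T_n-\theta)$ converges to $N(0,1)$ in relative entropy;

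$c)$ $\Delta_\theta(T_n)\le\eta$ for all large $n$.
\end{theorem}

The reason for this dichotomy can be described informally. To lose less than
$\hat\theta_n$, an estimator has to record the observed information in its digits
of order $1/n$. This leaves ripples in its standardized density, with height and
wavelength both of order $n^{-1/2}$. Such ripples are negligible for the entropy,
but they contribute an amount of order one to $J$.

Sections 2--3 contain preparatory material. In Section 4 we show that
\eqref{clt} prevents a statistic from recording the observed information, and in
Section 5 we deduce Theorem \ref{main}. Sections 6--7 deal with the likelihood
estimator. The remaining statements are proved in Sections 8--9.

\vskip2mm
{\it Table of contents}

{\small
1. Introduction

2. Densities with small Fisher distance

3. Expansion of the score

4. Likelihood ratios of a statistic

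5. Bounds on shrinking intervals. Proof of Theorem 1.1

6. Loss of the likelihood estimator

7. Central limit theorem for the likelihood estimator

8. Location families

9. Estimators with bounded Fisher distance. Remarks

}

\section{{\bf Densities with small Fisher distance}}

Denote by $\varphi$ and $\Phi$ the standard normal density and distribution
function.

\begin{lemma}\label{h1}
Let $Y$ have mean zero, variance one and density $p$, with $J(Y)=\delta$. Then
$\int(\sqrt p-\sqrt\varphi)^2\le\delta/2$. Given $r>0$, if $\delta$ is small
enough in terms of $r$, the function $h=\log(p/\varphi)$ is absolutely continuous
on $[-r,r]$, and
$$
\max_{[-r,r]}|h|+\|h'\|_{L^2[-r,r]}\le C_r\sqrt\delta .
$$
\end{lemma}

\begin{proof}
The function $g=\sqrt{p/\varphi}$ is locally absolutely continuous, with
$\int g^2\varphi=1$ and $4\int g'^2\varphi=\delta$. The Gaussian Poincar\'e
inequality gives $1-(\int g\varphi)^2\le\delta/4$, whence
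$\int(g-1)^2\varphi\le\delta/2$. So $g-1$ and $g'$ are $O_r(\sqrt\delta)$ in
$L^2[-r,r]$. Therefore $g-1=O_r(\sqrt\delta)$ uniformly on $[-r,r]$, and we may
take logarithms.
\end{proof}

The next lemma converts integral bounds on derivatives into Lipschitz bounds.

\begin{lemma}\label{lip}
Let $\tau_n$ converge to $N(0,1)$ in total variation, and let $\ep_n>0$. Suppose
that, for every $r$ and all large $n$, the Borel functions $m_n$ and $G_n$ agree
a.e.\ on $[-r,r]$ with absolutely continuous functions, and that
$$
\int_{-r}^r\big(|m_n'-1|+|G_n'|\big)\,dt\to0 .
$$
If random variables $Z_n$ satisfy $m_n(\tau_n)=Z_n+O_P(\ep_n)$, then there are
functions $\Psi_n$ on $\R$, with Lipschitz constants tending to zero, such that
$$
G_n(\tau_n)=\Psi_n(Z_n)+o_P(\ep_n).
$$
\end{lemma}

\begin{proof}
Choose $r_n\to\infty$ slowly and $\eta_n\downarrow0$ so that the integral over
$[-r_n,r_n]$ is at most $\eta_n^2$. We work with the absolutely continuous
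versions on this interval. Let $E_n$ be the set of its points at which the
uncentered maximal function of $(|m_n'-1|+|G_n'|)\,1_{[-r_n,r_n]}$ does not
exceed $\eta_n$. By the Hardy--Littlewood inequality, $[-r_n,r_n]\setminus E_n$
has measure at most $2\eta_n$. Hence $\P\{\tau_n\in E_n\}\to1$. For $s,t\in E_n$,
$$
|m_n(s)-m_n(t)|\ge(1-\eta_n)\,|s-t|,\qquad |G_n(s)-G_n(t)|\le\eta_n|s-t| .
$$
Thus $G_n=\Psi_n\circ m_n$ on $E_n$, where $\Psi_n$ has Lipschitz constant at
most $\eta_n/(1-\eta_n)$. Extend $\Psi_n$ to $\R$ with the same constant. With
probability tending to one,
$G_n(\tau_n)=\Psi_n(m_n(\tau_n))=\Psi_n(Z_n)+O_P(\eta_n\ep_n)$.
\end{proof}

\section{{\bf Expansion of the score}}

Condition (R) justifies the usual differentiations under the integral sign. In
particular, $\E_\theta\dot l_\theta=0$, $\E_\theta\ddot l_\theta=-i(\theta)$, and
$i$ and $\gamma$ are continuous. The functions $\Delta_\theta(T)$ and
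$\cE_\theta(T)$ are measurable in $\theta$, being infima (over bounded $g$) of
continuous functions.

Fix $\theta$ in a compact set $K$, and drop it from the notation. Put
$$
c_1=\frac{\E\,\dot l\,\ddot l}{i},\qquad c_2=\frac{\E\,\dddot l}{2i},\qquad
b=\ddot l+i-c_1\dot l,\qquad \kappa=i\gamma^2 .
$$
Then $\E b=\E\,b\dot l=0$ and $\E b^2=i\kappa$. Define
$$
\ep=\frac1{\sqrt{ni}},\qquad Z=\ep\sum_{j=1}^n\dot l(X_j),\qquad
A=\ep\sum_{j=1}^n b(X_j).
$$
The pair $(Z,A)$ is asymptotically normal, with independent components of
variances $1$ and $\kappa$. The variable $A$ is the part of the observed
information that is not explained by the score.

We write $O_*(\ep)$ for a random variable bounded by $\ep N$, where each moment
of $N$ is bounded uniformly in $n$ and $\theta\in K$. By Taylor's formula and
Rosenthal's inequality, uniformly for $\ep u$ in a fixed neighborhood of zero,
\begin{equation}\label{exp}
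\dot\ell_n(\theta+\ep u)=\frac{Z-u}{\ep}+u\,(A+c_1Z)+c_2u^2+(1+|u|^3)\,O_*(\ep).
\end{equation}
Integrating, we obtain for $\Lambda_u=\ell_n(\theta+\ep u)-\ell_n(\theta)$ and
any fixed $H$
\begin{equation}\label{lan}
\sup_{|u|\le H}\big|\Lambda_u-uZ+u^2/2\big|=O_*(\ep).
\end{equation}

The score cannot predict $A$, even when it is known to a high precision.

\begin{lemma}\label{ind}
For fixed $\theta$, if $|g|\le1$ and $g$ has Lipschitz constant $L$, then
$|\E\,A\,g(Z)|\le C(1+L)/\sqrt n$.
\end{lemma}

\begin{proof}
We may assume $\kappa>0$. By a theorem of Bonis ([Bo], Theorem 1), normalized
sums of i.i.d.\ centered vectors with identity covariance and finite fourth
moment are within $O(n^{-1/2})$ of the standard normal law in the quadratic
transport distance. So $(Z,A)$ can be coupled with a pair $(Z',A')$ of
independent centered normal variables in such a way that
$\|Z-Z'\|_2+\|A-A'\|_2\le C/\sqrt n$. Since $\E\,A'g(Z')=0$, we get
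$|\E\,Ag(Z)|\le\|A-A'\|_2+L\,\|A'\|_2\,\|Z-Z'\|_2$.
\end{proof}

Given a likelihood estimator, put $\hat u=(\hat\theta_n-\theta)/\ep$. Let
$\Omega_n$ be the event that $\hat\theta_n$ is a root of $\dot\ell_n$ lying in
$[\theta-\delta,\theta+\delta]$, and that $\ddot\ell_n\le-ni/2$ on this interval.

\begin{lemma}\label{root}
For a small $\delta>0$ and all $m$, $\P(\Omega_n)=1-O(n^{-m})$. On $\Omega_n$,
\begin{equation}\label{uhat}
\hat u=Z+O_*(\ep),\qquad
\frac{\hat u}{\ep}=\frac Z\ep+ZA+(c_1+c_2)Z^2+O_*(\ep).
\end{equation}
Moreover, $\E(\hat u-Z)^2\to0$. All of this is uniform in $\theta\in K$.
\end{lemma}

\begin{proof}
On $[\theta-\delta,\theta+\delta]$ we have
$\ddot\ell_n\le\ddot\ell_n(\theta)+\delta\sum_jM(X_j)$. For small $\delta$, the
right-hand side is a sum of i.i.d.\ terms with mean at most $-3i/4$. The
inequalities of Rosenthal and Markov give the first assertion. On $\Omega_n$ the
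bound on $\ddot\ell_n$ implies $|\hat u|\le2|Z|$. Putting $u=\hat u$ in
\eqref{exp} yields the first relation in \eqref{uhat}, and then the second. The
complement of $\Omega_n$ is negligible for $\E(\hat u-Z)^2$ by Cauchy's
inequality.
\end{proof}

\section{{\bf Likelihood ratios of a statistic}}

Fix $\theta$ and $H>0$. The subscript $u$ will refer to the parameter value
$\theta+\ep u$, and $\P,\E,O_P,o_P$ refer to $u=0$. In this section we assume,
possibly along a subsequence, that
\begin{equation}\label{ass}
\sup_{|u|\le H}J_u(T_n)\to0,\qquad \int_{-H}^H\Delta_u(T_n)\,du=O(1).
\end{equation}
Let $\tau$ be the affine function of $T_n$ that has mean zero and variance one
under $\P$, with the sign chosen so that $\E_H\tau\ge0$. Under $\P_u$ it has a
mean $a_u$, a variance $\sigma_u^2$ and a density $q_u$.

Using a regular conditional distribution given $\tau$, define
$$
\lambda_u(t)=\log\E\big[e^{\Lambda_u}\,\big|\,\tau=t\big],\qquad
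s_u(t)=e^{-\lambda_u(t)}\,
\E\big[\dot\ell_n(\theta+\ep u)\,e^{\Lambda_u}\,\big|\,\tau=t\big].
$$
For each $u$ we have $q_u=e^{\lambda_u}q_0$ a.e.\ and
$s_u(\tau)=\E_u[\dot\ell_n(\theta+\ep u)|\tau]$. The integral
$\int_{-H}^H\E_u|\dot\ell_n(\theta+\ep u)|\,du$ is finite. So, by Fubini's
theorem, $u\mapsto\lambda_u(\tau)$ is a.s.\ absolutely continuous, with
derivative $\ep s_u(\tau)$. Hence the residual
$$
R_u=\dot\ell_n(\theta+\ep u)-s_u(\tau)
$$
satisfies
\begin{equation}\label{res}
\Delta_u(T_n)=\E\,e^{\Lambda_u}R_u^2,\qquad
\Lambda_u-\lambda_u(\tau)=\ep\int_0^uR_v\,dv .
\end{equation}
From \eqref{ass}, \eqref{res} and \eqref{lan} it follows that
\begin{equation}\label{tight}
\int_{-H}^HR_u^2\,du=O_P(1),\qquad
\sup_{|u|\le H}\big|\lambda_u(\tau)-uZ+u^2/2\big|=o_P(1).
\end{equation}

\begin{lemma}\label{ratio}
We have $\tau=Z+o_P(1)$. For every $r$ and all large $n$, each $\lambda_u$,
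$|u|\le H$, agrees a.e.\ on $[-r,r]$ with an absolutely continuous function.
These functions are uniformly bounded, and
\begin{equation}\label{der}
\sup_{|u|\le H}\int_{-r}^r\big(\lambda_u'(t)-u\big)^2\,dt\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{h1}, the law of $\tau$ under $\P_u$ is within $o(1)$ of
$N(a_u,\sigma_u^2)$ in total variation, uniformly in $u$. By \eqref{lan}, the
overlap $\E\min\{1,e^{\Lambda_u}\}$ of $\P_u$ and $\P$ stays bounded away from
zero. Hence so does the overlap of $N(a_u,\sigma_u^2)$ and $N(0,1)$. This means
that $a_u$, $\sigma_u$ and $1/\sigma_u$ are uniformly bounded.

Take any $u_n\to u$ in $[-H,H]$. Along a subsequence, $a_{u_n}\to a$,
$\sigma_{u_n}\to\sigma$, and $(\tau,Z)$ converges in law to a pair
$(\tau_*,Z_*)$ with standard normal components. Let $Q$ be the logarithm of the
ratio of the $N(a,\sigma^2)$ density to $\varphi$. By Lemma \ref{h1},
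$\lambda_{u_n}(\tau)=Q(\tau)+o_P(1)$. So \eqref{tight} gives
$$
Q(\tau_*)=uZ_*-u^2/2 .
$$
If $\sigma\ne1$, the left-hand side is non-constant and bounded on one side,
which is impossible. Thus $\sigma=1$ and $a\tau_*-a^2/2=uZ_*-u^2/2$, that is,
$a=\pm u$ and $a\tau_*=uZ_*$.

The choice $u_n=H$, for which $a\ge0$, shows that $\tau_*=Z_*$ along every such
subsequence. Hence $\tau=Z+o_P(1)$, and then $a=u$ in all cases. We have proved
that $a_u-u\to0$ and $\sigma_u\to1$ uniformly in $u$. It remains to apply Lemma
\ref{h1} to both densities in $\lambda_u=\log q_u-\log q_0$.
\end{proof}

The following is the main step. Up to a term that does not depend on $u$, the
residual equals $uA$ plus a function of $Z$ to which Lemma \ref{ind} applies.

\begin{lemma}\label{key}
Let $\chi\in C_c^1(-H,H)$ and $\int\chi\,du=0$. There are functions $\psi_n$ with
Lipschitz constants $o(\sqrt n)$ such that
$$
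\int\chi(u)\,R_u\,du=A\int u\,\chi(u)\,du+\psi_n(Z)+o_P(1).
$$
\end{lemma}

\begin{proof}
For any $\chi\in C_c^1(-H,H)$, put $G_\chi(t)=-\int\chi'(u)\lambda_u(t)\,du$.
Then $\int\chi(u)s_u(\tau)\,du=G_\chi(\tau)/\ep$, and \eqref{exp} gives
\begin{equation}\label{test}
\int\chi R_u\,du=\frac1\ep\Big(Z\!\int\chi-\!\int u\chi-G_\chi(\tau)\Big)
+(A+c_1Z)\!\int u\chi+c_2\!\int u^2\chi+o_P(1).
\end{equation}
Note that $-\int u\chi'=\int\chi$. By Fubini's theorem and \eqref{der}, for
$\zeta\in C_c^\infty(-r,r)$,
$$
\Big|\int\Big(G_\chi(t)-t\!\int\chi\Big)\,\zeta'(t)\,dt\Big|
\le o(1)\,\|\chi'\|_1\,\|\zeta\|_2 ,
$$
where $o(1)$ does not depend on $\zeta$. So $G_\chi$ has an absolutely continuous
version on $[-r,r]$, and $G_\chi'\to\int\chi$ in $L^2[-r,r]$.

First take an even function $\chi_0$ with integral one, and put $m=G_{\chi_0}$.
The left-hand side of \eqref{test} is $O_P(1)$ by \eqref{tight}. Hence
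$m(\tau)=Z+O_P(\ep)$, while $m'\to1$ in $L^2[-r,r]$.

Now let $\int\chi=0$, so that $G_\chi'\to0$. Lemma \ref{lip} yields
$G_\chi(\tau)=\Psi_n(Z)+o_P(\ep)$, where the Lipschitz constants of $\Psi_n$ tend
to zero. Substituting this into \eqref{test}, we get the assertion with $\psi_n$
equal to $-\Psi_n/\ep$ plus an affine function of fixed slope.
\end{proof}

\section{{\bf Bounds on shrinking intervals. Proof of Theorem 1.1}}

We now average over the local parameter, as in the local asymptotic minimax
theory [Ha]. If no likelihood estimator is given, read $\cE=0$ below and omit
Step 3.

\begin{proposition}\label{local}
Fix $\theta$ and $H>0$. If $\sup_{|u|\le H}J_u(T_n)\to0$, then
$$
\liminf_{n\to\infty}\int_{-H}^H\big(\Delta_u(T_n)-\cE_u(T_n)\big)\,du\ \ge\
\kappa\,\big(2H-3H^{1/3}\big)-4\sqrt\kappa .
$$
\end{proposition}

\begin{proof}
Pass to a subsequence along which the lower limit is attained. Since $\cE\le1$,
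we may assume that \eqref{ass} holds.

\vskip1mm
{\it Step} 1. By \eqref{tight}, the processes $\rho(u)=\int_0^uR_v\,dv$ are tight
in $C[-H,H]$. Along a further subsequence,
$(Z,A,\rho)\Rightarrow(Z_*,A_*,\rho_*)$, where $Z_*\sim N(0,1)$ and
$A_*\sim N(0,\kappa)$ are independent. For a function $h$ on $[-H,H]$, write
$$
\omega(z)=\int_{-H}^H\varphi(u-z)\,du,\qquad
\langle h\rangle_z=\frac1{\omega(z)}\int_{-H}^Hh(u)\,\varphi(u-z)\,du,
$$
and put $\bar u(z)=\langle u\rangle_z$. Note that
$e^{uz-u^2/2}=\varphi(u-z)/\varphi(z)$.

The functional $(z,\rho)\mapsto\int e^{uz-u^2/2}\rho'(u)^2\,du$, set equal to
$+\infty$ when $\rho$ is not absolutely continuous, is lower semicontinuous on
$\R\times C[-H,H]$. By \eqref{lan}, \eqref{res} and Fatou's lemma, $\rho_*$ has a
derivative $R_*\in L^2$ a.s., and
\begin{equation}\label{fatou}
\liminf_{n\to\infty}\int_{-H}^H\Delta_u(T_n)\,du\ \ge\
\E\,\frac{\omega(Z_*)}{\varphi(Z_*)}\,\Big[\langle R_*\rangle_{Z_*}^2+
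\big\langle(R_*-\langle R_*\rangle_{Z_*})^2\big\rangle_{Z_*}\Big].
\end{equation}

\vskip1mm
{\it Step} 2. Write $R_*(u)=uA_*+Y+\psi(u)$, where $Y$ does not depend on $u$ and
$\int_{-H}^H\psi\,du=0$. Let $\mathcal G$ be the $\sigma$-field generated by
$Z_*$ and the $L^2$-valued variable $\psi$. We claim that
\begin{equation}\label{orth}
\E[A_*|\,\mathcal G]=0 .
\end{equation}
Take $\chi_1,\dots,\chi_k\in C_c^1(-H,H)$ with zero integrals, and let
$\psi_{n,1},\dots,\psi_{n,k}$ be the functions provided by Lemma \ref{key}. Then
$\psi_{n,j}(Z)$ converges in law to $\int\chi_j\psi$, jointly in $j$ and with
$(Z,A)$. For a bounded Lipschitz function $F$, the map
$z\mapsto F(z,\psi_{n,1}(z),\dots,\psi_{n,k}(z))$ has Lipschitz constant
$o(\sqrt n)$. Since $A$ is bounded in $L^2$, Lemma \ref{ind} gives
$$
\E\,A_*\,F\Big(Z_*,\int\chi_1\psi,\dots,\int\chi_k\psi\Big)=0 .
$$
The functions $\chi$ are dense among the $L^2$-functions with zero integral, so
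\eqref{orth} follows.

The last term in the brackets in \eqref{fatou} does not involve $Y$. It is a
quadratic polynomial in $A_*$ with $\mathcal G$-measurable coefficients and a
non-negative constant term. By \eqref{orth}, its contribution to \eqref{fatou} is
at least
$$
\E\,A_*^2\,\frac{\omega(Z_*)}{\varphi(Z_*)}\,
\big\langle(u-\bar u(Z_*))^2\big\rangle_{Z_*}
=\kappa\,\Big(2H-\int(\bar u(z)-z)^2\,\omega(z)\,dz\Big).
$$
Here we used $\int\langle(u-z)^2\rangle_z\,\omega(z)\,dz=2H$. Next,
$(\bar u(z)-z)\,\omega(z)=\varphi(H+z)-\varphi(H-z)$. Together with Jensen's
inequality, this gives
\begin{equation}\label{edge}
\int|\bar u(z)-z|\,\omega(z)\,dz\le2,\qquad
\int(\bar u(z)-z)^4\,\omega(z)\,dz\le6H .
\end{equation}
By H\"older's inequality, $\int(\bar u-z)^2\omega\le(24H)^{1/3}\le3H^{1/3}$.
Hence
\begin{equation}\label{half}
\liminf_{n\to\infty}\int_{-H}^H\Delta_u(T_n)\,du\ \ge\ \kappa\,(2H-3H^{1/3})+
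\E\,\frac{\omega(Z_*)}{\varphi(Z_*)}\,\langle R_*\rangle_{Z_*}^2 .
\end{equation}

\vskip1mm
{\it Step} 3. Average \eqref{exp} with the weight $\varphi(u-\tau)$ and subtract
the result from the second relation in \eqref{uhat}. Using $Z=\tau+o_P(1)$ in the
terms of order one, we find a function $h_n$ such that
$$
\Xi_n:=\frac{\hat u}\ep-h_n(\tau)=\langle R\rangle_\tau+(Z-\bar u(Z))\,A+o_P(1).
$$
Integration by parts shows that $\langle R\rangle_\tau$ is a continuous function
of $(\tau,\rho)$. So $\Xi_n$ converges in law, jointly with $(Z,A,\rho)$, to
$\Xi=\langle R_*\rangle_{Z_*}+(Z_*-\bar u(Z_*))A_*$.

Since $\hat u/\ep=ni\,(\hat\theta_n-\theta)$, the variable $\Xi_n$ has the form
$ni\,(\hat\theta_n-g(T_n))$. The variables $\int_{-H}^He^{\Lambda_u}du$ are
uniformly integrable, because they have the same mean $2H$ as their limit
$\omega(Z_*)/\varphi(Z_*)$. Therefore
$$
\limsup_{n\to\infty}\int_{-H}^H\cE_u(T_n)\,du\ \le\
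\E\,\frac{\omega(Z_*)}{\varphi(Z_*)}\,\min\{1,\Xi^2\}.
$$
Now $\min\{1,\Xi^2\}\le\langle R_*\rangle_{Z_*}^2+2\,|Z_*-\bar u(Z_*)|\,|A_*|$.
By \eqref{edge}, the second term contributes at most $4\sqrt\kappa$. Comparison
with \eqref{half} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $F_n(\theta)=1+\Delta_\theta(T_n)-\cE_\theta(T_n)\ge0$ and fix $h>0$. Let
$\bar F_n(\theta)$ be the average of $F_n$ over
$[\theta-h/\sqrt n,\,\theta+h/\sqrt n]$. If $K'$ is a compact subinterval of the
interior of $K$, then $\int_{K'}\bar F_n\le\int_KF_n$ for large $n$. Proposition
\ref{local} with $H=h\sqrt{i(\theta)}$ gives, for $\theta\in K'$,
$$
\liminf_{n\to\infty}\bar F_n(\theta)\ge1+i(\theta)\gamma(\theta)^2-Ch^{-2/3}
\qquad(h\ge1),
$$
where $C$ does not depend on $\theta$ and $h$. Apply Fatou's lemma, and then let
$h\to\infty$ and $K'\uparrow K$.
\end{proof}

\section{{\bf Loss of the likelihood estimator}}

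\begin{proof}[Proof of Theorem \ref{mle} $a)$]
The first inequality holds since $\tilde\theta_n$ is a function of
$(\hat\theta_n,\xi)$, and $\xi$ is independent of the sample. Define
$g_n(v)=v/\ep-(c_1+c_2)v^2$ for $|v|\le\delta/\ep$, and extend $g_n$ continuously
by constants. Then $|g_n|\le Cn$, and its Lipschitz constant is at most
$C\sqrt n$. Since $\dot\ell_n(\theta)=Z/\ep$, Lemma \ref{root} gives
\begin{equation}\label{approx}
\big\|\dot\ell_n(\theta)-g_n(\hat u)+ZA\big\|_2=O(n^{-1/2}).
\end{equation}
Replacing $\hat u$ by $(\tilde\theta_n-\theta)/\ep$ changes $g_n(\hat u)$ by
$O(1/n)$ in $L^2$. Finally, $\E(ZA)^2=\kappa+O(1/n)$.
\end{proof}

For the matching lower bound we need a known fact about images of measures
(cf.\ [D-L-S]). We include the argument.

\begin{lemma}\label{image}
Let $\nu$ be an absolutely continuous probability measure on an open set
$U\subset\R^N$, and let $F\in C^1(U)$ satisfy $\nabla F\ne0$ a.e. Suppose that on
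each closed cube in $U$ the measurable functions $F_n$ are eventually of class
$C^1$ and converge to $F$ in $C^1$. Then $\nu F^{-1}$ is absolutely continuous,
and $\nu F_n^{-1}\to\nu F^{-1}$ in total variation.
\end{lemma}

\begin{proof}
The density of $\nu$ can be approximated in $L^1$ by finite sums of continuous
functions $h\ge0$, each supported inside a closed cube on which some partial
derivative $\partial_jF$ does not vanish. For such an $h$, use $F_n$ as a new
coordinate in place of $x_j$. The image of $h\,dx$ then has as its density the
integral of $h/|\partial_jF_n|$ over the other coordinates. These densities
converge pointwise to the analogous one for $F$, and Scheff\'e's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mle} $b)$]
By \eqref{approx}, it is enough to show that $\E[ZA|\hat\theta_n]\to0$ in $L^2$.
As $ZA$ is bounded in $L^4$, convergence in $L^1$ suffices. Moreover, $Z$ is
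approximated in $L^2$ by truncations of $\hat u$, which are bounded functions of
$\hat\theta_n$. So we only need to prove that
\begin{equation}\label{need}
\sup_{|g|\le1}\big|\E\,A\,g(\hat\theta_n)\big|\to0,
\end{equation}
where the supremum is over Borel functions.

Fix $k$, and add to the sample $k$ further observations $x=(x_1,\dots,x_k)$. This
changes $A$ by $o(1)$ in $L^2$. So it suffices to estimate
$\E\,A\,g(\hat\theta_{n+k})$, with $A$ and $Z$ computed from $X_1,\dots,X_n$.

By the Borel--Cantelli lemma and the law of large numbers, almost surely
$\Omega_n$ occurs for all large $n$, $\hat\theta_n\to\theta$, and
$\ddot\ell_n(t_n)/n\to-i$ whenever $t_n\to\theta$. Fix such a realization. For
$x$ in a compact set and large $n$, the equation
$\dot\ell_n(t)+\sum_j\dot l_t(x_j)=0$ has a unique root $t_n(x)$ in
$[\theta-\delta,\theta+\delta]$. By (S) and the implicit function theorem,
$$
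ni\,\big(t_n(x)-\hat\theta_n\big)\ \to\ S_k(x)=\sum_{j=1}^k\dot l_\theta(x_j)
$$
in $C^1$ on compact cubes. Also $\hat\theta_{n+k}=t_n(x)$ with probability
tending to one. By Lemma \ref{image}, the conditional law of
$ni\,(\hat\theta_{n+k}-\hat\theta_n)$ given $X_1,\dots,X_n$ converges to the law
of $S_k$ in total variation, in probability. The summands of $S_k$ have a
density. So, by Prokhorov's theorem [Pr], the total variation distance $\eta_k$
from the law of $S_k$ to $N(0,ki)$ tends to zero as $k\to\infty$.

Put $\bar g(y)=\E\,g\big(y+n^{-1}\sqrt{k/i}\,\xi\big)$ with $\xi\sim N(0,1)$.
Then, uniformly in $g$,
$$
\big|\E\,A\,g(\hat\theta_{n+k})-\E\,A\,\bar g(\hat\theta_n)\big|\le C\eta_k+o(1).
$$
The function $\bar g$ has Lipschitz constant at most $Cn/\sqrt k$, and
$\hat\theta_n=\theta+\ep Z+O_*(\ep^2)$ on $\Omega_n$. Hence replacing
$\bar g(\hat\theta_n)$ by $\bar g(\theta+\ep Z)$ costs at most $C/\sqrt k+o(1)$.
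By Lemma \ref{ind}, $|\E\,A\,\bar g(\theta+\ep Z)|\le C/\sqrt k+o(1)$. The upper
limit in \eqref{need} is therefore at most $C(\eta_k+k^{-1/2})$, and $k$ is
arbitrary.
\end{proof}

\section{{\bf Central limit theorem for the likelihood estimator}}

Here we prove Theorem \ref{mle} $c)$. As in [B-C-G], an Edgeworth expansion is
used on an interval of length of order $\sqrt{\log n}$, and the tails are treated
separately. All estimates are uniform in $\theta\in K$.

Let $F$ be the distribution function of $\hat u$. On $\Omega_n$ the score is
strictly decreasing near $\theta$. Hence, for $|u|\le\log n$,
$$
F(u)=\P\big\{\dot\ell_n(\theta+\ep u)\le0\big\}+O(n^{-20}).
$$
This reduction to sums of independent variables is classical, cf.\ [Pf].

By (S) and Lemma \ref{image}, the law of $\dot l_t(X_1)$ under $\P_\theta$ is
absolutely continuous and depends continuously on $(t,\theta)$ in total
variation. By compactness, its characteristic function is bounded away from one
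in modulus outside any neighborhood of the origin, uniformly for $(t,\theta)$ in
compact sets. For $t$ near $\theta$, its variance is bounded from below, and all
its moments are bounded. For such families, the Edgeworth expansion of the
distribution function of the standardized sum holds to any order with a uniform
remainder ([P], Chapter VI, Theorem 1).

Denote the mean and the standard deviation of $\dot l_t(X_1)$ by $\mu(t)$ and
$\sigma(t)$. With $t=\theta+\ep u$ and $x=-\sqrt n\,\mu(t)/\sigma(t)$, we obtain
$$
F(u)=\Psi(u)+O(n^{-20}),\qquad
\Psi(u)=\Phi(x)+\varphi(x)\sum_{k=1}^{40}n^{-k/2}p_k(x,t).
$$
The $p_k$ are polynomials in $x$ and in the standardized cumulants of
$\dot l_t(X_1)$. By (R), these cumulants, as well as $\mu$ and $\sigma$, have two
bounded derivatives in $t$. Since $\mu(\theta)=0$, $\mu'(\theta)=-i$ and
$\sigma(\theta)^2=i$, we have
$$
x=u+O(\ep u^2),\qquad x'=1+O(\ep u),\qquad x''=O(\ep),
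$$
the derivatives being taken in $u$. Consequently, for $|u|\le\log n$,
$$
\Psi'(u)=\varphi(u)\big(1+O(n^{-1/3})\big),\qquad
\Psi''(u)=\varphi(u)\big(-u+O(n^{-1/3})\big).
$$

Put $\tau=(\tilde\theta_n-\theta)/\ep=\hat u+s\xi$, where $s=n^{-2}/\ep$ is of
order $n^{-3/2}$. If $\varphi_s$ is the density of $s\xi$, then $\tau$ has
density $q=F*\varphi_s'$, and $q'=F*\varphi_s''$. Let $r=4\sqrt{\log n}$ and
$|y|\le r$. In these convolutions, the part of the kernel outside $[-1,1]$
contributes less than any power of $n$. On the remaining part, replace $F$ by
$\Psi$, at a cost of $O(n^{-17})$, and integrate by parts. As
$\varphi(y)\ge cn^{-8}$, this gives
$$
q(y)=\varphi(y)\big(1+O(n^{-1/3})\big),\qquad
q'(y)=\varphi(y)\big(-y+O(n^{-1/3})\big).
$$
Thus $\int_{|y|\le r}q'^2/q\to1$.

For the tails, we use the identity $(q'/q)(\tau)=-s^{-1}\E[\xi|\tau]$. The
expansion of $F$ at $\pm(r-1)$ shows that $\P\{|\tau|>r\}\le n^{-8+o(1)}$.
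Therefore
$$
\int_{|y|>r}\frac{q'^2}{q}\,dy\ \le\ s^{-2}\,\E\,\xi^2\,1_{\{|\tau|>r\}}
\ \le\ Cn^3\,\P\{|\tau|>r\}^{1/2}\to0 .
$$
So $I(\tau)\to1$. By Lemma \ref{root}, $\Var(\tau)\to1$, and hence
$J(\tau)\to0$. \qed

\section{{\bf Location families}}

\begin{proof}[Proof of Corollary \ref{loc}]
In a location family, $i=I(X_1)$ and $\gamma$ do not depend on $\theta$. For
equivariant $T_n$, neither do $\Delta_\theta(T_n)$ and $J_\theta(T_n)$. Let $\nu$
be the law of $T_n$ under $\P_0$, and let $s(T_n)=\E_0[\dot\ell_n(0)|T_n]$. For
$\zeta\in C_c^\infty(\R)$,
$$
\E_0\,\zeta'(T_n)=\frac{d}{d\theta}\,\E_\theta\,\zeta(T_n)\Big|_{\theta=0}
=\E_0\,\zeta(T_n)\,s(T_n).
$$
So the distributional derivative of $\nu$ is the finite measure $-s\nu$. It
follows that $\nu$ has a density $q$, and then that $q$ is absolutely continuous
with $q'=-sq$. Therefore
$$
I(T_n)=\E_0\,s(T_n)^2=ni-\Delta_0(T_n).
$$
In particular, $J(T_n)\le ni\,\Var(T_n)-1\to0$, which is \eqref{clt}. Theorem
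\ref{main} now gives $\liminf\Delta_0(T_n)\ge i\gamma^2$.

A likelihood estimator satisfies $ni\,\Var(\hat\theta_n)\to1$ by Lemma
\ref{root}. The opposite inequality for it is Theorem \ref{mle} $a)$.
\end{proof}

\section{{\bf Estimators with bounded Fisher distance. Remarks}}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use a version of the two-instrument example of Cox [C]. An observation is a
pair $(V,Y)$, where $V$ takes the values $1$ and $3$ with equal probabilities,
and $Y\sim N(\theta,1/V)$ given $V$. Then $\dot l=V(Y-\theta)$ and $\ddot l=-V$,
so that $i=2$ and $i\gamma^2=\frac12$. With $W=\sum V_j\in[n,3n]$, we have
$$
\hat\theta_n=\frac1W\sum_jV_jY_j,\qquad
\dot\ell_n(\theta)=W(\hat\theta_n-\theta),
$$
and $\hat\theta_n\sim N(\theta,1/W)$ given $W$.

Let $U$ be the randomized probability transform of $W$. It is uniform on $[0,1]$
and determines $W$. The variable $B=(W-2n)/\sqrt n$ satisfies
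$\|B-\Phi^{-1}(U)\|_2\to0$. Given $\delta\in(0,1)$, choose a continuous
$1$-periodic function $a$ with $\|a-\Phi^{-1}\|_{L^2[0,1]}<\delta$. Then choose a
smooth positive $1$-periodic function $\pi$ with $\int_0^1\pi=1$, so concentrated
near the integers that $\|a(U+\zeta)-a(U)\|_2<\delta$. Here $\zeta$ is an
independent variable with density $\pi$ on $[0,1]$.

Put $h=\delta/n$. Let $T_n$ be the point of $[\hat\theta_n,\hat\theta_n+h)$ for
which $T_n/h\equiv U+\zeta\pmod 1$.

To bound the loss, take $g(t)=(2n+\sqrt n\,a(t/h))(t-\theta)$ in \eqref{loss}.
Then
$$
\dot\ell_n(\theta)-g(T_n)=\sqrt n\,\big(B-a(U+\zeta)\big)(\hat\theta_n-\theta)
-\big(2n+\sqrt n\,a(U+\zeta)\big)(T_n-\hat\theta_n).
$$
Given $(U,\zeta)$, the variable $\hat\theta_n-\theta$ has second moment
$1/W\le1/n$. So each of the two terms has $L^2$-norm at most $2\delta+o(1)$. This
gives $c)$ for small $\delta$.

Let $g_w$ be the convolution of the $N(\theta,1/w)$ density with the uniform
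density on $[0,h]$, and put $G=\E\,g_W$. The density of $T_n$ is
$q(t)=\E\,\pi(t/h-U)\,g_W(t)$. Thus $q\ge cG$ and $q'=q_1+h^{-1}q_2$, where
$$
q_1(t)=\E\,\pi(t/h-U)\,g_W'(t),\qquad q_2(t)=\E\,\pi'(t/h-U)\,g_W(t).
$$
By Cauchy's inequality, $\int q_1^2/G\le C\,\E\,I(g_W)\le3Cn$. Next,
$\E\,\pi'(t/h-U)=0$. So, with an independent copy $W'$ of $W$,
$$
|q_2|\ \le\ C\,\E\,|g_W-g_{W'}|\ \le\
2C\,\Big(G\ \E\big(\sqrt{g_W}-\sqrt{g_{W'}}\big)^2\Big)^{1/2}.
$$
Convolution decreases the Hellinger distance. Computing this distance for normal
laws, we get
$$
\int q_2^2/G\ \le\ C\,n^{-2}\,\E(W-W')^2=O(1/n).
$$
Hence $I(T_n)=O(n)$. Since $\Var(T_n)=O(1/n)$, property $a)$ follows.

Finally, $\sqrt{2n}\,(T_n-\theta)\to N(0,1)$ in the quadratic transport distance,
while its relative Fisher information stays bounded. The HWI inequality of Otto
and Villani [O-V] bounds the relative entropy by the product of this distance and
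the square root of the relative Fisher information. This proves $b)$.
\end{proof}

\noindent{\bf Remark 9.1.} Theorem \ref{main} contains an asymptotic form of the
Darmois--Koopman--Pitman theorem. Suppose that, on every compact interval, some
statistics satisfy \eqref{clt} and have integrated loss tending to zero. Then
$\gamma\equiv0$, that is, $\ddot l_\theta=c_1(\theta)\dot l_\theta-i(\theta)$
a.e. Solving this linear equation shows that the model is a one-parameter
exponential family.

\vskip2mm
\noindent{\bf Remark 9.2.} We have considered a real parameter only. The case of
vector parameters remains open here. So does the question of how fast the bound
\eqref{lower} deteriorates when $J_\theta(T_n)$ stays small without tending to
zero.

\end{document}
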